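\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{rema}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\mP}{\mathcal{P}}

\title{\large\bf Construction of a blow-up solution for a class of strongly perturbed
semilinear heat equations by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Nguyen and Zaag on the existence of a solution with a prescribed blow-up profile for strongly perturbed semilinear heat equations. The proof traps $-u_r/r$ between two explicit barriers by the maximum principle, and then integrates.
\end{abstract}

\section{Introduction}
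This note deals with the Cauchy problem
\begin{equation}\label{eq:u}
\left\{
\begin{array}{rcl}
u_t &=& \Delta u + |u|^{p-1}u + h(u),\\
u(0) &=& u_0 \in L^\infty(\Rn),
\end{array}
\right.
\end{equation}
where $n\ge1$, $p>1$, and the perturbation $h\in\mathcal C^1(\R,\R)$ obeys either
\begin{equation}\label{eq:h}
|h^{(j)}(z)| \le M\left(\frac{|z|^{p-j}}{\log^a(2+z^2)}+1\right),\quad j=0,1,\qquad a>1,\ M>0,
\end{equation}
or
\begin{equation}\label{eq:h1}
h(z)=\mu\frac{|z|^{p-1}z}{\log^a(2+z^2)},\qquad a>0,\ \mu\in\R.
\end{equation}
Problem \eqref{eq:u} has a unique maximal solution on some interval $[0,T)$. If $T<\infty$, then $\|u(t)\|_{L^\infty}\to\infty$ as $t\to T$, and $x_0$ is called a blow-up point when $u$ is unbounded near $(x_0,T)$.

For $h\equiv0$, Bricmont and Kupiainen \cite{BK} and Merle and Zaag \cite{MZ} constructed solutions whose blow-up is described by the profile
\begin{equation}\label{def:f}
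f(\xi)=\kappa\left(1+c_p|\xi|^2\right)^{-\frac1{p-1}},\qquad \kappa=(p-1)^{-\frac1{p-1}},\quad c_p=\frac{p-1}{4p}.
\end{equation}
They linearize around $f$ in similarity variables, estimate each spectral component of the error, and remove the unstable modes by a topological argument. Nguyen and Zaag \cite{NZ} extended this method to \eqref{eq:u}. Our purpose is to give an elementary proof of their main result, in the following form.

\begin{theo}[\textbf{A solution of \eqref{eq:u} which blows up with the profile $f$}]\label{theo:1}
Let $\nu=\min\{a-1,\frac12\}$ under \eqref{eq:h} and $\nu=\min\{a,\frac12\}$ under \eqref{eq:h1}. There are $T\in(0,1/e)$, $C>0$ and a solution $u$ of \eqref{eq:u} on $\Rn\times[0,T)$ with the following properties:\\
$i)$ $u$ blows up at time $T$, and the origin is its only blow-up point.\\
$ii)$ For all $t\in[0,T)$,
\begin{equation}\label{est:main}
\left\|(T-t)^{\frac1{p-1}}u(\cdot\sqrt{T-t},t)-f\left(\frac{\cdot}{\sqrt{|\log(T-t)|}}\right)\right\|_{W^{1,\infty}(\Rn)}\le\frac{C}{|\log(T-t)|^{\nu}}.
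\end{equation}
$iii)$ As $t\to T$, $u(t)$ converges locally uniformly in $\Rn\setminus\{0\}$ to a continuous function $u_*$, and
$$u_*(x)\sim\left(\frac{8p|\log|x||}{(p-1)^2|x|^2}\right)^{\frac1{p-1}}\quad\text{as }x\to0.$$
\end{theo}

\begin{rema}
This contains Theorem 1 of \cite{NZ}, where $(n-2)p<n+2$ is assumed and \eqref{est:main} is stated with the exponents $\varrho<\nu$. The stability of the profile (Theorem 2 of \cite{NZ}) is a separate statement about non-radial perturbations, and it is not treated here.
\end{rema}

Two alternatives to the method of \cite{BK,MZ} are known for related statements. Hou, Nguyen and Wang \cite{HNW} treat $p=2$, $h\equiv0$ by dynamic rescaling and weighted energy estimates with $2n+10$ derivatives. Souplet \cite{S}, for $h\equiv0$, and Chabi and Souplet \cite{CS}, for a large class of nonlinearities, determine the profile of all radial decreasing blow-up solutions when $p$ is subcritical. The result of \cite{CS} requires a nonlinearity which is $\mathcal C^2$ for large $u$, and it gives the profile up to a factor $1+o(1)$.

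The papers \cite{S,CS} are the closest to ours. They bound $u$ from above by applying the maximum principle to a function of the form $u_r+rg(u)$, $r=|x|$, and integrating in $r$. This device is due to Friedman and McLeod \cite{FM}. The sharp choice $g(u)=u^p/(2p\log u)$, used with special initial data, goes back to Galaktionov and Posashkov \cite{GP} (see the account in \cite[Section 4]{CS}). We borrow all of this. The hard half of \cite{S,CS} is the matching bound from below. It uses the convergence to the ODE solution in similarity variables, a center manifold type analysis, and a further comparison argument.

Our observation is that the maximum principle gives both halves. We construct a radial solution such that
\begin{equation}\label{est:idea}
-\frac{u_r}{r}=\frac{u^p}{2p\log u}\left(1+O\left(\frac1{\log^\nu u}\right)\right)\qquad\text{for } r\le1,\ 0\le t<T.
\end{equation}
The Friedman--McLeod argument is modified in three places:\\
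- We multiply $g$ by $1\pm K\log^{-\nu}u$. This produces a term of either sign which dominates the effect of $h$.\\
- The term $g''(u)u_r^2$ helps in the classical direction and has the wrong sign in the other. We compensate for it by adding $r^2u^{2p-1}/\log^3u$ to the upper barrier. To our knowledge, this barrier is new.\\
- We shift both barriers by an affine function of $t$ with a large slope. This absorbs every error in the region where $u$ is bounded, so signs need to be checked only as $u\to\infty$.

\smallskip
Since \eqref{est:idea} makes no reference to the value of $T$, no parameter has to be tuned. The blow-up itself and all three conclusions follow by integrating \eqref{est:idea}. Apart from local well-posedness, we use only the maximum principle and standard regularity estimates for the linear heat equation.

\section{Formulation of the problem}
Put $F(z)=|z|^{p-1}z+h(z)$. All we need to know about $F\in\mathcal C^1$ is that, as $z\to+\infty$,
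\begin{equation}\label{hyp:F}
F(z)=z^p\left(1+O(\log^{-\nu}z)\right),\qquad zF'(z)-pF(z)=O\left(z^p\log^{-1-\nu}z\right).
\end{equation}
Under \eqref{eq:h}, this holds because $|h|+z|h'|=O(z^p\log^{-a}z)$ and $a\ge1+\nu$. Under \eqref{eq:h1}, it holds because $a\ge\nu$ and
$$zh'(z)-ph(z)=-\frac{2a\mu z^{p+2}}{(2+z^2)\log^{a+1}(2+z^2)}.$$
In particular, $F\sim z^p$ and $F'\sim pz^{p-1}$.

Our initial data will be radial and smooth, with bounded derivatives. The solution $u=u(r,t)$ is then radial, and by Schauder theory $u$, $u_t$, $\nabla u$, $D^2u$ are bounded and continuous on $\Rn\times[0,t_1]$ for each $t_1<T$. The same is therefore true of
$$v(r,t)=-\frac{u_r(r,t)}{r}=-\int_0^1u_{rr}(\sigma r,t)\,d\sigma .$$
In terms of $v$, equation \eqref{eq:u} reads
\begin{equation}\label{eq:ut}
u_t=F(u)-nv-rv_r\quad\text{for }r>0,\qquad u_t=F(u)-nv\quad\text{at }r=0.
\end{equation}
Let $\mP=\partial_t-\partial_r^2-\frac{n+1}{r}\partial_r$ be the radial heat operator of $\R^{n+2}$. Applying $-\frac1r\partial_r$ to \eqref{eq:ut} gives
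\begin{equation}\label{eq:v}
\mP v=F'(u)v
\end{equation}
in the sense of distributions for $r>0$. Moreover $\mP u=F(u)+2v$. Hence, for any $\mathcal C^2$ function $g$,
\begin{align}
\mP\big(g(u)\big)&=g'(F+2v)-r^2g''v^2,\label{eq:g}\\
\mP\big(r^2g(u)\big)&=r^2g'(F+6v)-r^4g''v^2-2(n+2)g.\label{eq:rg}
\end{align}
Here and below, $F$, $g$ and their derivatives are evaluated at $u$. Comparing \eqref{eq:v} with \eqref{eq:g} at $r=0$, we see that a relation $v=g(u)$ is nearly preserved by the flow if the quantity
$$Q[g]=g'F-F'g+2gg'$$
is small. This will dictate the choice of the barriers.

\medskip
We shall use two classical facts.

\smallskip
\noindent\textbf{(MP) Maximum principle.} \emph{Let $I=[0,1]$ or $I=[0,\infty)$, and let $J$ be bounded and continuous on $I\times[0,t_1]$. Assume that $\mP J\ge bJ$ in the interior, in the sense of distributions, with $b$ bounded. Assume that $J\ge0$ at $t=0$, and also at $r=1$ if $I=[0,1]$. Then $J\ge0$.}

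\smallskip
\noindent\textbf{(IE) Interior estimate.} \emph{Let $t_1\le T$. Assume that $|u|\le B$ for $|x-x_0|<\delta$, $0\le t<t_1$, and that the $\mathcal C^2$ norm of $u_0$ in this ball is at most $B$. Then, for $t,t'\in[0,t_1)$,}
$$|\nabla u(x_0,t)|\le C,\qquad |u(x_0,t)-u(x_0,t')|\le C|t-t'|^{1/2},\qquad C=C(n,F,\delta,B).$$

\noindent For completeness, (MP) is proved in Appendix \ref{ap:MP}. Statement (IE) is the interior $W^{2,1}_q$ estimate for the heat equation with $q>n+2$, followed by the Sobolev embedding \cite[Chapters II and IV]{LSU}. It is applied to $u-u_0$, extended by $0$ for $t<0$, which solves a heat equation with the bounded source $(F(u)+\Delta u_0)\mathbf 1_{t>0}$.

\section{Proof of the existence of a solution with the prescribed profile}
We first define the barriers and the initial data. We then prove \eqref{est:idea}, and finally derive the three conclusions of Theorem \ref{theo:1}. Throughout this section, we write
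$$L=\log u.$$

\subsection{Definition of the barriers and choice of initial data}
For $K>0$ and $u\ge e$, define
\begin{equation}\label{def:g}
g_\pm(u)=\frac{u^p}{2pL}\left(1\pm\frac{K}{L^\nu}\right),\qquad \psi(u)=\frac{u^{2p-1}}{L^3}.
\end{equation}

\begin{lemm}[\textbf{Sign of $Q$ on the barriers}]\label{lemm:Q}
There is $K>0$ such that, for all large $u$,
$$Q[g_+]\ge\frac{u^{2p-1}}{L^{2+\nu}}\qquad\text{and}\qquad Q[g_-]\le-\frac{u^{2p-1}}{L^{2+\nu}}.$$
\end{lemm}
\begin{proof}
If $g=u^p\gamma(L)$, then
$$\frac{Q[g]}{u^{2p-1}}=\left(\gamma'+2p\gamma^2\right)+\left[\gamma'\,\frac{F-u^p}{u^p}+\gamma\,\frac{pF-uF'}{u^p}+2\gamma\gamma'\right].$$
Take $\gamma=\frac1{2p}(L^{-1}\pm KL^{-1-\nu})$. For $L$ large (depending on $K$), we have $|\gamma|\le L^{-1}$ and $|\gamma'|\le L^{-2}$. By \eqref{hyp:F}, the square bracket is then bounded in absolute value by $C_0L^{-2-\nu}$, with $C_0$ independent of $K$. On the other hand,
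$$\gamma'+2p\gamma^2=\pm\frac{(1-\nu)K}{2p\,L^{2+\nu}}+\frac{K^2}{2p\,L^{2+2\nu}}.$$
It suffices to take $K=2p(C_0+2)/(1-\nu)$.
\end{proof}

We fix this $K$, and then $m\ge e$ such that $F$, $g_-$, $g_-'$ and $g_-''$ are positive on $[m,\infty)$. Given $A>m$, we take $u_0(x)=U(|x|)$, where
\begin{equation}\label{def:u0}
U'(r)=-r\big(g_-(U)-g_-(m)\big),\qquad U(0)=A.
\end{equation}
In the variable $r^2/2$ this equation is autonomous, and its solution decreases exponentially to $m$. Thus $u_0$ is smooth with bounded derivatives, and
\begin{equation}\label{eq:v0}
v(\cdot,0)=g_-(u_0)-g_-(m)\ge0.
\end{equation}
Let $u$ be the corresponding solution and $T\le\infty$ its existence time. Since $F(m)>0$, comparison gives $u\ge m$, so that $L\ge1$. By \eqref{eq:v} and (MP) we have $v\ge0$, so that \emph{$u$ is nonincreasing in $r$}.

\subsection{Control of $-u_r/r$ by the barriers}
The following proposition is the core of the proof.

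\begin{prop}[\textbf{Two-sided estimate on $-u_r/r$}]\label{prop:trap}
There exist $\tau\in(0,1/e)$ and $C>0$, both independent of $A$, such that for $0\le r\le1$ and $0\le t<\min\{T,\tau\}$,
\begin{equation}\label{est:r}
r^2u^{p-1}\le CL
\end{equation}
and
\begin{equation}\label{est:v}
\left|v-\frac{u^p}{2pL}\right|\le\frac{Cu^p}{L^{1+\nu}}.
\end{equation}
\end{prop}

\begin{proof}
Let $\tau\in(0,1/e)$, to be chosen small. We work with $t<\min\{T,\tau\}$ and apply (MP) on $[0,t_1]$ for arbitrary $t_1<\min\{T,\tau\}$. No constant in this proof depends on $A$ or on $\tau$. The coefficients $b$ in (MP) may depend on $A$ and $t_1$, as only their boundedness matters.

\medskip
\noindent\textbf{Step 1: The lower barrier.} Let $c(t)=g_-(m)+t/\tau$ and $J=v-g_-(u)+c(t)$. By \eqref{eq:v} and \eqref{eq:g},
$$\mP J-(F'-2g_-')J=\frac1\tau+r^2g_-''v^2+\Big\{-Q[g_-]-c\,(F'-2g_-')\Big\}.$$
We have $0\le c\le g_-(m)+1$ and $F'-2g_-'=O(u^{p-1})$. By Lemma \ref{lemm:Q}, the expression in braces is positive for large $u$. It is therefore at least $-C_1$ for all $u\ge m$, for some $C_1>0$. Since $g_-''>0$, the right-hand side is nonnegative if $\tau\le1/C_1$. By \eqref{eq:v0}, $J=0$ at $t=0$. Hence (MP) on $[0,\infty)$ gives $J\ge0$, and so
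\begin{equation}\label{est:low}
v\ge g_-(u)-g_-(m)-1.
\end{equation}

\noindent\textbf{Step 2: Bounds away from the origin.} By \eqref{est:low}, there is $m_1\ge m$ such that $-u_r\ge ru^p/(4pL)$ wherever $u\ge m_1$. If $u(r,t)\ge m_1$, this applies on all of $[0,r]$ by monotonicity, and integration gives
$$\frac{r^2}{2}\le4p\int_{u(r,t)}^\infty\frac{\log z}{z^p}\,dz\le\frac{CL}{u^{p-1}}.$$
This is \eqref{est:r}. If $u(r,t)\le m_1$ and $r\le1$, then \eqref{est:r} is obvious.

Taking $r=\frac12$ and using monotonicity, we get $u\le C$ for $r\ge\frac12$. This includes $t=0$, so \eqref{def:u0} bounds $U$, $U'$ and $U''$ on $[\frac12,\frac32]$ independently of $A$. By (IE),
\begin{equation}\label{est:bdry}
v(1,t)=|u_r(1,t)|\le C_2.
\end{equation}

\noindent\textbf{Step 3: The upper barrier.} Now let $c(t)=C_2+t/\tau$ and, for $r\le1$,
$$\Gamma=g_+(u)+r^2\psi(u)+c(t),\qquad J=\Gamma-v.$$
Then $J\ge0$ at $t=0$ by \eqref{eq:v0}, and at $r=1$ by \eqref{est:bdry}. By \eqref{eq:v}--\eqref{eq:rg}, we have $\mP J=\frac1\tau+H(v)$, where
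$$H(V)=(g_+'+r^2\psi')F-2(n+2)\psi+(2g_+'+6r^2\psi'-F')V-r^2(g_+''+r^2\psi'')V^2.$$
Since $H$ is a polynomial in $V$, we have $H(v)=H(\Gamma)+bJ$ with $b$ bounded on $[0,1]\times[0,t_1]$. Expanding, we find $H(\Gamma)=H_1+r^2H_2+H_3$, with
\begin{align*}
H_1&=Q[g_+]-cF'-2(n+2)\psi,\\
H_2&=\psi'F-F'\psi-(g_+''+r^2\psi'')\Gamma^2,\\
H_3&=2g_+'(r^2\psi+c)+6r^2\psi'\Gamma.
\end{align*}
These are explicit functions of $(u,r,c)$. We claim that all three are positive for large $u$, uniformly for $c\in[C_2,C_2+1]$ and $r$ satisfying \eqref{est:r}.

For $H_1$, this follows from Lemma \ref{lemm:Q}, because $cF'+2(n+2)\psi=O(u^{2p-1}L^{-3})$ and $\nu<1$. For $H_3$, it holds because $g_+'$ and $\psi'$ are positive for large $u$. For $H_2$, estimate \eqref{est:r} gives $r^2\psi=O(u^pL^{-2})$ and $r^2\psi''=O(u^{p-2}L^{-2})$. Therefore
$$\Gamma\sim\frac{u^p}{2pL},\qquad g_+''+r^2\psi''\sim\frac{(p-1)u^{p-2}}{2L},\qquad \psi'F-F'\psi\sim\frac{(p-1)u^{3p-2}}{L^3},$$
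and
$$H_2\sim(p-1)\left(1-\frac1{8p^2}\right)\frac{u^{3p-2}}{L^3}>0.$$
This proves the claim.

For $u$ in a bounded subset of $[m,\infty)$ and $r\le1$, the $H_i$ are bounded. Thus $H(\Gamma)\ge-C_3$ everywhere, for some $C_3>0$, and $\mP J\ge bJ$ if $\tau\le1/C_3$. By (MP) on $[0,1]$ and \eqref{est:r},
$$v\le\Gamma\le g_+(u)+Cu^pL^{-2}+C_2+1.$$
Together with \eqref{est:low}, this gives \eqref{est:v}, since $u^pL^{-1-\nu}$ has a positive lower bound on $[m,\infty)$. Any $\tau<\min\{1/e,1/C_1,1/C_3\}$ is suitable.
\end{proof}

\subsection{Deriving conclusion $i)$ of Theorem \ref{theo:1} and a global profile}
Write $L_0=\log u(0,t)$. By \eqref{eq:ut} at $r=0$, \eqref{hyp:F} and \eqref{est:v}, we have for $t<\min\{T,\tau\}$,
\begin{equation}\label{eq:ode}
\frac{d}{dt}\,u(0,t)^{1-p}=-(p-1)\big(1+\varepsilon(t)\big),\qquad|\varepsilon(t)|\le C_4L_0^{-\nu},
\end{equation}
with $C_4$ independent of $A$. We now fix $A>m$ so large that
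$$C_4(\log A)^{-\nu}\le\tfrac12\qquad\text{and}\qquad 2A^{1-p}<(p-1)\tau.$$
Then $u(0,t)$ increases from $A$, and $|\varepsilon|\le\frac12$ throughout. Since $u(0,t)^{1-p}$ stays positive, \eqref{eq:ode} forces $\min\{T,\tau\}\le2A^{1-p}/(p-1)<\tau$. Hence $T<\tau$, Proposition \ref{prop:trap} holds on all of $[0,T)$, and $u(0,t)=\|u(t)\|_{L^\infty}\to\infty$ as $t\to T$. By \eqref{est:r} and monotonicity,
\begin{equation}\label{est:away}
u\text{ is bounded on }\{|x|\ge\delta\}\times[0,T)\text{ for every }\delta>0.
\end{equation}
This proves $i)$.

From now on, constants may depend on $A$, and we put $s=|\log(T-t)|\ge1$. Conclusions $ii)$ and $iii)$ will be read off from a single formula, of the type introduced in \cite{S}.

\begin{prop}[\textbf{Behavior of $u$ near $(0,T)$}]\label{prop:global}
Let $X=(T-t)s+c_p|x|^2$. Uniformly as $X\to0$,
\begin{equation}\label{est:global}
u(x,t)=\kappa\left(\frac{|\log X|}{X}\right)^{\frac1{p-1}}\left(1+O\left(|\log X|^{-\nu}\right)\right).
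\end{equation}
\end{prop}
\begin{proof}
We integrate \eqref{eq:ode} over $(t,T)$. Since $L_0$ is increasing and $|\varepsilon|\le\frac12$, we get
\begin{equation}\label{est:center}
u(0,t)^{1-p}=(p-1)(T-t)\left(1+O(L_0^{-\nu})\right),\qquad (p-1)L_0=s+O(1).
\end{equation}
Hence $u^{1-p}L=(T-t)s\,(1+O(L_0^{-\nu}))$ at $r=0$. For $r\le1$, estimate \eqref{est:v} gives
$$\partial_r\left(u^{1-p}L\right)=\big((p-1)L-1\big)\frac{rv}{u^p}=2c_p\,r\left(1+O(L^{-\nu})\right).$$
As $L^{-\nu}$ is nondecreasing in $r$, integration over $(0,r)$ yields
\begin{equation}\label{est:implicit}
u^{1-p}L=X\left(1+O(L^{-\nu})\right)\qquad\text{for }r\le1,\ 0\le t<T.
\end{equation}
In particular $u^{1-p}\le CX$, so $L\to\infty$ as $X\to0$. Taking logarithms in \eqref{est:implicit}, we then obtain
$$|\log X|=(p-1)L+O(\log L)=(p-1)L\left(1+O(L^{-\nu})\right).$$
Substituting this into \eqref{est:implicit} gives \eqref{est:global}.
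\end{proof}

\subsection{Deriving conclusion $ii)$ of Theorem \ref{theo:1}}
Let $w(y,t)=(T-t)^{\frac1{p-1}}u(y\sqrt{T-t},t)$ and $\xi=y/\sqrt s$. The left-hand side of \eqref{est:main} is bounded on $[0,t_1]$ for each $t_1<T$, so we may assume that $s$ is large.

At $x=y\sqrt{T-t}$, we have $X=(T-t)s(1+c_p|\xi|^2)$. If $|\xi|^2\le s^{p-1}$, then $X$ is small and $|\log X|=s+O(\log s)$, so \eqref{est:global} becomes
$$w=f(\xi)\left(1+O(s^{-\nu})\right).$$
In particular, $w$ and $f(\xi)$ are both $O(1/s)$ on the sphere $|\xi|^2=s^{p-1}$. Being positive and radially nonincreasing, they are $O(1/s)$ outside this sphere too. Hence $|w-f(\xi)|\le Cs^{-\nu}$ on $\Rn$.

We turn to the gradient. The function $z^{p+1}/\log z$ increases on $[e,\infty)$. For $r\le1$, estimates \eqref{est:r}, \eqref{est:v} and \eqref{est:center} therefore give
$$|u_r|=rv\le C\left(\frac{u^{p+1}}{L}\right)^{1/2}\le C\left(\frac{u(0,t)^{p+1}}{L_0}\right)^{1/2}\le\frac{C}{\sqrt s}\,(T-t)^{-\frac1{p-1}-\frac12}.$$
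For $r\ge1$, we have $|u_r|\le C$ by \eqref{est:away} and (IE). Thus $|\nabla_yw|\le Cs^{-1/2}$ on $\Rn$. Since $\nabla f$ is bounded, we also have $|\nabla_y(f(y/\sqrt s))|\le Cs^{-1/2}$. As $\nu\le\frac12$, estimate \eqref{est:main} follows.

\subsection{Deriving conclusion $iii)$ of Theorem \ref{theo:1}}
By \eqref{est:away} and (IE), for each $\delta>0$ we have $|u(x,t)-u(x,t')|\le C_\delta|t-t'|^{1/2}$ on $\{|x|\ge\delta\}$. So $u(t)$ converges uniformly on each such set as $t\to T$, and its limit $u_*$ is continuous on $\Rn\setminus\{0\}$. Letting $t\to T$ in \eqref{est:global} with $x\ne0$ small and fixed, we find
$$u_*(x)=\kappa\left(\frac{|\log(c_p|x|^2)|}{c_p|x|^2}\right)^{\frac1{p-1}}\left(1+O\left(|\log|x||^{-\nu}\right)\right)\sim\left(\frac{8p|\log|x||}{(p-1)^2|x|^2}\right)^{\frac1{p-1}}\quad\text{as }x\to0.$$
Theorem \ref{theo:1} is proved. \qed

\appendix
\section{Proof of the maximum principle (MP)}\label{ap:MP}
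Regard $J$ as a radial function on $\R^{n+2}$, so that $J_t-\Delta J\ge bJ$ away from the origin. Multiply a test function by a cut-off which removes a ball of radius $\eta$ around the origin. Since $J$ is bounded, the derivatives of the cut-off contribute $O(\eta^{n+2}\eta^{-2})$, which tends to $0$. The inequality therefore holds across the origin.

Replacing $J$ by $e^{\lambda t}J$, we may assume that $0\le b\le\beta$ for some constant $\beta$. Let $N(t)=\sup_r\max\{-J(r,t),0\}$. Then $J+\beta\int_0^tN$ is a bounded continuous supersolution of the heat equation, and it is nonnegative on the parabolic boundary. The classical maximum principle, applied to its mollifications, shows that it is nonnegative. (If $I=[0,\infty)$, first add $\eta(r^2+2(n+2)t)$ to reduce to a ball, and let $\eta\to0$.) Hence $N(t)\le\beta\int_0^tN$, and $N\equiv0$ by Gronwall's lemma. \qed

\end{document}
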